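# Absorption versus boundary flux: supercritical well-posedness and the exact nonlinear balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-\Delta u+f(u)=0$, $\partial_\nu u=g(u)$, where an absorption $f\sim u^p$ competes with a boundary source $g\sim u^q$. For $p+1>2q$ we prove global well-posedness in every $L^r$, $1\le r<\infty$, with unconditional uniqueness and Lipschitz dependence on the data. This settles the problem left open by Rodríguez-Bernal and Vidal-López. On the line $p+1=2q$ we find the exact threshold for weak–strong uniqueness in $L^1$. It lies strictly above the blow-up threshold, so there are dissipative problems with universal bounds that are ill posed. Finally, for any eventually nondecreasing Keller–Osserman absorption and an arbitrary flux, we locate the threshold between boundedness and blow-up. It is given by the maximal mean curvature of the boundary.

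## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain with boundary $\Gamma$ and outer normal $\nu$. For $f,g\in C^1(\mathbb R)$ consider
$$u_t-\Delta u+f(u)=0\ \text{ in }\Omega,\qquad \partial_\nu u=g(u)\ \text{ on }\Gamma. \tag{P}$$
The model case is
$$f(s)=a|s|^{p-1}s,\qquad g(s)=|s|^{q-1}s,\qquad a>0,\quad p,q>1. \tag{M}$$
There are two basic questions. Which balance between $f$ and $g$ prevents blow-up? For which initial data is the problem well posed?

### Previous results

For (M), all solutions are bounded if $p>2q-1$, or if $p=2q-1$ and $a>q$. Some solutions blow up if $p<2q-1$, or if $p=2q-1$ and $a<q$. This is due to Chipot, Fila and Quittner [CFQ] for intervals and balls; see [RT, AMTR] for general domains. When $p=2q-1$ and $a=q$, positive solutions are global and unbounded if $N=1$ [CFQ], and blow up if $N\ge2$ (Harada and Ôtani [HO]). For general $f,g$, sufficient conditions are given in [RT, R].

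Local well-posedness in $L^r$, $r>1$, is known for $p\le1+2r/N$ and $q\le1+r/N$, the latter strictly if $N=1$ [ACR]. Beyond these exponents it fails in general [AR]. Under the balance $p+1>2q$, Rodríguez-Bernal and Vidal-López [RV] constructed global solutions for all $r>1$ as subsequential limits of truncated problems. They proved that the limit is unique only for solutions of one sign. They showed that the initial datum is attained only in $L^m_{\rm loc}(\Omega)$ for $m<r$. Uniqueness, continuity at $t=0$ in $L^r$, and continuous dependence remained open.

### Notions of solution

A *classical solution* on $(0,T]$ is a solution in $C^{2,1}(\Omega\times(0,T])$ with $u,\nabla u\in C(\overline\Omega\times(0,T])$. Nothing is assumed at $t=0$. It is *regular* if also $u\in C(\overline\Omega\times[0,T])$. Each $u_0\in C(\overline\Omega)$ has a unique maximal regular solution.

Let $S(t)$ be the Neumann heat semigroup, acting on measures on $\overline\Omega$, and let $\sigma$ be the surface measure on $\Gamma$. A *mild solution* is a function $u\in C((0,T];L^1(\Omega))\cap L^1_{\rm loc}((0,T];W^{1,1}(\Omega))$ such that $f(u)\in L^1_{\rm loc}((0,T];L^1(\Omega))$, $g(u)\in L^1_{\rm loc}((0,T];L^1(\Gamma))$, and
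$$u(t)=S(t-\tau)u(\tau)+\int_\tau^tS(t-s)\big[g(u(s))\sigma-f(u(s))\big]\,ds,\qquad 0<\tau<t\le T.$$

### Well-posedness

**Theorem A.** *Let $q>1$ and $p+1>2q$. Assume that, for some positive constants,*
$$f'\ge-L,\qquad c_0|s|^p-C\le f(s)\operatorname{sgn}s\le C(1+|s|^p),\qquad |g'(s)|\le C(1+|s|^{q-1}). \tag{1}$$
*Then every mild solution is classical. For $1\le r<\infty$ and $u_0\in L^r(\Omega)$ there is exactly one mild solution with $u(t)\to u_0$ in $L^1$ as $t\to0$. It is global and belongs to $C([0,\infty);L^r)$. Any two such solutions satisfy*
$$\|u(t)\|_\infty\le C\big(1+t^{-1/(p-1)}\big),\qquad \|u(t)-v(t)\|_r\le Ce^{Ct}\|u_0-v_0\|_r, \tag{2}$$
*where $C$ depends only on $\Omega,f,g$. The solutions constructed in* [RV] *coincide with this solution.*

The hypotheses of [RV] imply (1). So the attractor found there is the attractor of a Lipschitz semigroup on $L^r$. In general $L^1$ cannot be replaced by the space of measures, since interior Dirac masses are not admissible data when $p\ge1+2/N$ [BF].

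### The exact threshold for uniqueness

Now consider (M) with $p=2q-1$. Some space $L^r$, $r\ge1$, is supercritical exactly when $q>1+1/N$. Put $\alpha=1/(2q-2)$. For $q>2$ and $M>0$, let $\Phi_M$ be the solution on $(0,\infty)$ of
$$\Phi''+\tfrac y2\Phi'+\alpha\Phi=\Phi^{2q-1},\qquad \Phi(0)=M,\qquad 0<\Phi\le Me^{-y^2/4}. \tag{3}$$
Define
$$a_*(q)=\max_{M>0}\frac{M^{2q}}{\Phi_M'(0)^2}\quad\text{if }q>2,\qquad a_*(q)=\infty\quad\text{if }q\le2 .$$
Lemma 3 shows that this is well defined and that $q<a_*(q)<\infty$ for $q>2$.

**Theorem B.** *Consider* (M) *with $p=2q-1$, $a>q$ and $q>1+1/N$.*

1. *Let $a\le a_*(q)$. There is $r_1>1$, equal to $q-1$ if $q>2$, with the following property. Every nonnegative $u_0\in C(\overline\Omega)$, including $u_0=0$, has a nonnegative global classical solution that differs from the regular one and satisfies $u(t)\to u_0$ in $L^r$ for all $r<r_1$.*
2. *Let $a>a_*(q)$. Every classical solution with $u(t)\to u_0\in C(\overline\Omega)$ in $L^1$ is the regular solution.*
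3. *Let $a>q$ be arbitrary and $r_*<r<\infty$, where*
$$r_*=r_*(a,q)=\min_{m>1}\Big(m+\frac{q^3m^3}{2(a-q)(m-1)}\Big).$$
*Then every $u_0\in L^r$ has exactly one classical solution in $C([0,\infty);L^r)$, and it depends continuously on $u_0$.*

Unlike the scaling exponent $N(q-1)$, the exponent $r_*$ does not depend on the dimension. It tends to $1$ as $a\to\infty$.

Say that the flow is *$L^1$-continuous at $0$* if there is $T>0$ with this property: whenever continuous data tend to $0$ in $L^1$, the regular solutions eventually exist on $[0,T]$ and tend to $0$ in $L^1$ at each $t\le T$.

**Corollary C.** *Consider* (M) *with $q>1+1/N$ and arbitrary $p>1$, $a>0$. The flow is $L^1$-continuous at $0$ if and only if*
$$p>2q-1,\qquad\text{or}\qquad p=2q-1\ \text{ and }\ a>a_*(q).$$
*In particular, for $1+1/N<q\le2$, the problem is well posed in $L^1$ if and only if $p+1>2q$.*

### The exact threshold for blow-up

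Let $d=\operatorname{dist}(\cdot,\Gamma)$. Let $H=-\Delta d|_\Gamma$ be the sum of the principal curvatures, and put $H_*=\max_\Gamma H$. Thus $H_*=0$ if $N=1$, and $H_*>0$ if $N\ge2$. Let $F(s)=\int_0^sf$.

**Theorem D.** *Suppose that $f$ is nondecreasing and $f,F>0$ on some half-line $[s_0,\infty)$, and that $\int^\infty F^{-1/2}<\infty$. Let $g\in C^1(\mathbb R)$ be arbitrary, and set*
$$\kappa(s)=\frac{F(s)-\frac12g(s)|g(s)|}{\int_{s_0}^s\sqrt{2F}} .$$

1. *If $\limsup_{s\to\infty}\kappa>H_*$, every regular solution is bounded above on its maximal interval of existence.*
2. *If $\liminf_{s\to\infty}\kappa>H_*$, then for each $\tau>0$ the upper bound for $t\ge\tau$ is independent of the solution.*
3. *If $\limsup_{s\to\infty}\kappa<H_*$, every regular solution with $\min u_0$ large enough blows up in finite time.*

Lower bounds follow by applying the theorem to $-u$. For (M), $\kappa\to\pm\infty$ unless $p=2q-1$ and $a=q$, in which case $\kappa\equiv0$. This explains why that case depends on the dimension.

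**Corollary E.** *Let $q>1$, $g(s)=|s|^{q-1}s$ and $f(s)=q|s|^{2q-2}s+\lambda|s|^{q-1}s$. All regular solutions are global if and only if $\lambda\ge H_*$.*

We do not determine the optimal value of $r_*$, and we do not treat $\limsup\kappa=H_*$ for general $f,g$.

Several ideas below come from earlier work. Non-uniqueness through self-similar solutions goes back to [HW], time-weighted estimates for singular data are as in [BC], and bounded test functions for $L^1$ data are as in [BG]. The barriers for Theorem D are suggested by the curvature correction for large solutions in [BM].

## 2. Tools

We use standard parabolic theory [LSU]. Regular solutions continue as long as they are bounded. Locally bounded families of classical solutions are precompact for $t>0$, together with their gradients and up to the boundary. The comparison principle holds for bounded weak sub- and supersolutions, as one sees by testing with the positive part of the difference.

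For $0<t\le1$, the kernel $G$ of $S(t)$ satisfies the Gaussian bounds
$$G\ge ct^{-N/2}e^{-C|x-y|^2/t},\qquad G+\sqrt t\,|\nabla_xG|\le Ct^{-N/2}e^{-c|x-y|^2/t}. \tag{4}$$
The divergence theorem, applied with an extension of $\nu$ of length at most one, gives
$$\int_\Gamma|\xi|\le\int_\Omega|\nabla\xi|+C_\Omega\int_\Omega|\xi|. \tag{5}$$

**Lemma 1.** *Assume either* (1) *with $p+1>2q$, or* (M) *with $p=2q-1$ and $a>q$. There are $t_0\in(0,1]$ and a supersolution $\bar u\le At^{-1/(p-1)}$ on $(0,t_0]$ that lies above every subsolution which is locally bounded for $t>0$. Every classical solution satisfies*
$$|u|\le A\min(t,t_0)^{-1/(p-1)},$$
*and therefore extends globally. In the second case one can take $A^{2q-2}=\dfrac{q}{(q-1)(a-q)}$.*

*Proof.* In the first case put $a=c_0/2$. Let $\beta=2/(p-1)$, $aB^{p-1}=\beta(\beta+1)$ and $0<h<\pi/2$. Define
$$\vartheta=\min\{h+d/\sqrt{\beta t},\ \pi/2\},\qquad w=\sqrt{\beta t}\,\sin\vartheta,\qquad \bar u=Bw^{-\beta}.$$
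For small $t$, the function $w$ is $C^{1,1}$ in $x$, and
$$|\nabla w|=\cos\vartheta,\qquad ww_t\le\tfrac\beta2\sin^2\vartheta,\qquad w\Delta w\ge-\sin^2\vartheta-C\sqrt t .$$
Hence, for small $t$,
$$\begin{aligned}\bar u_t-\Delta\bar u+a\bar u^p&=\beta Bw^{-\beta-2}\big[-ww_t+w\Delta w+(\beta+1)(1-|\nabla w|^2)\big]\\&\ge\beta Bw^{-\beta-2}\big[\tfrac\beta2\sin^2h-C\sqrt t\big]\ge0 .\end{aligned}$$
On $\Gamma$ we have $\partial_\nu\bar u=\sqrt{2a/(p+1)}\,\cos h\;\bar u^{(p+1)/2}$. Also $\min\bar u(t)\to\infty$ as $t\to0$.

In the first case take $h=\pi/4$. Then $f(\bar u)\ge a\bar u^p$ and $\partial_\nu\bar u\ge g(\bar u)$ for small $t$. In the second case take $\cos h=\sqrt{q/a}$. Then $\partial_\nu\bar u=\bar u^q$, and $A^{p-1}=(\beta+1)/(a\sin^2h)$ has the stated value.

If $u$ is a subsolution, then $u(\tau)\le\bar u(\tau')$ for all small $\tau'$. Compare, and let $\tau'\to0$ and then $\tau\to0$. The same argument applies to $-u$ and to time translates. ∎

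In the first case, the only property of $g$ used is $|g(s)|\le C(1+|s|^q)$.

**Lemma 2.** *Let $z$ be a classical solution of $z_t-\Delta z+bz=0$, with $b\ge0$ locally bounded. Assume $|\partial_\nu z|\le\gamma(t)|z|+k(x,t)$ on $\Gamma$, with $\gamma,k\ge0$.*

*(a) If $k=0$, then*
$$|z(t)|\le S(t-\tau)|z(\tau)|+\int_\tau^t\gamma(s)S(t-s)(|z(s)|\sigma)\,ds.$$

*(b) Let $m>1$, and let $\varphi>0$ be locally Lipschitz with $|\nabla\varphi|\le\lambda(t)\varphi$. Then $Y=\int_\Omega|z|^m\varphi$ satisfies*
$$Y'\le\int_\Omega|z|^m\varphi_t+\Big[\frac{m(\lambda+m\gamma)^2}{4(m-1)}+m\gamma(\lambda+C_\Omega)\Big]Y+m\int_\Gamma k|z|^{m-1}\varphi .$$

*Proof.* In (a), the right side is a nonnegative solution of the heat equation with normal derivative $\gamma|z|$. It therefore dominates $\pm z$.

For (b), put $\zeta=|z|^{m/2}$ and test with $m|z|^{m-2}z\varphi$, regularized at $z=0$ if $m<2$. Applying (5) to $\zeta^2\varphi$ gives
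$$Y'+\tfrac{4(m-1)}m\int|\nabla\zeta|^2\varphi\le\int\zeta^2\varphi_t+2(\lambda+m\gamma)\int\zeta|\nabla\zeta|\varphi+m\gamma(\lambda+C_\Omega)Y+m\int_\Gamma k|z|^{m-1}\varphi .$$
Young's inequality finishes the proof. ∎

## 3. Proof of Theorem A

**Step 1: the Lipschitz estimate.** Let $u,v$ be regular solutions and $z=e^{-Lt}(u-v)$. By Lemma 1, Lemma 2 applies on $(0,t_0]$ with $k=0$ and
$$\gamma=Ct^{-\theta},\qquad\theta=\frac{q-1}{p-1}<\frac12 .$$
The inequality $\theta<1/2$ is exactly the balance $p+1>2q$.

Since $\int_\Omega G\,dy=1$ and $\int_\Gamma G\,d\sigma(y)\le Ct^{-1/2}$, Schur's test gives, uniformly in $r\ge1$,
$$\|S(t)\phi\|_{L^r(\Gamma)}\le Ct^{-\frac1{2r}}\|\phi\|_r,$$
$$\|S(t)(\phi\sigma)\|_{L^r(\Gamma)}\le Ct^{-\frac12}\|\phi\|_{L^r(\Gamma)},\qquad \|S(t)(\phi\sigma)\|_r\le Ct^{\frac1{2r}-\frac12}\|\phi\|_{L^r(\Gamma)}.$$
Let $X=\sup_{0<t\le t_1}t^{1/(2r)}\|z(t)\|_{L^r(\Gamma)}$, which is finite. Because $\theta+\frac1{2r}\le\theta+\frac12<1$, Lemma 2(a) yields
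$$X\le C\|z(0)\|_r+Ct_1^{1/2-\theta}X.$$
Fix $t_1$ small, independently of $u,v,r$. Then $X\le C\|z(0)\|_r$, and for $t\le t_1$,
$$\|z(t)\|_r\le\|z(0)\|_r+CX\int_0^t(t-s)^{\frac1{2r}-\frac12}s^{-\theta-\frac1{2r}}\,ds\le C\|z(0)\|_r .$$
Iterating proves (2) for regular solutions.

**Step 2: existence, and uniqueness of classical solutions.** Approximate $u_0$ in $L^r$ by continuous functions. By (2), their solutions converge in $C([0,T];L^r)$ for every $T$ and are uniformly bounded away from $t=0$. The limit is a classical solution satisfying (2).

Any classical solution is regular when started from a time $\tau>0$. Applying (2) with $r=1$ from time $\tau$, and letting $\tau\to0$, proves uniqueness among classical solutions.

**Step 3: mild solutions are classical.** Let $u$ be a mild solution. Let $\eta$ be odd, bounded, nondecreasing, Lipschitz and piecewise $C^1$, and put $j(s)=\int_0^s\eta$. Then
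$$\int_\Omega j(u(t))+\int_\tau^t\!\!\int_\Omega\big(\eta'(u)|\nabla u|^2+f(u)\eta(u)\big)\le\int_\Omega j(u(\tau))+\int_\tau^t\!\!\int_\Gamma g(u)\eta(u). \tag{6}$$
To see this, approximate $u(\tau)$, $f(u)$ and $g(u)$ in $L^1$ by smooth compactly supported functions. The solutions of the resulting linear problems satisfy the corresponding identity. By (4) they converge to $u$ in $C([\tau,T];L^1)\cap L^1(\tau,T;W^{1,1})$. Fatou's lemma and dominated convergence give (6).

Fix $m>1$ and $0<\delta<p+1-2q$. For $n\ge1$ define the continuous odd function $\eta=\eta_n$ by
$$\eta(s)=s\ \text{ on }[0,1],\qquad\eta(s)=s^{m-1}\ \text{ on }[1,n],\qquad\frac{s\eta'(s)}{\eta(s)}=(m-1)\Big(\frac ns\Big)^\delta\ \text{ for }s>n .$$
Each $\eta_n$ is bounded. For $s>1$ we have $\eta_n(s)\uparrow s^{m-1}$ and $(m-1)s^{-\delta}\le s\eta'/\eta\le m-1$. So $\Xi(s)=|s|^q|\eta(s)|$ satisfies, uniformly in $n$,
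$$|g\eta|\le C_1(1+\Xi),\qquad(\Xi')^2\le C\eta'\,\big(1+|s|^{2q-1+\delta}|\eta|\big).$$
Apply (5) to $\Xi(u)$, first truncating $u$, and use Young's inequality. This gives
$$(C_1+1)\int_\Gamma\Xi(u)\le\int_\Omega\eta'(u)|\nabla u|^2+C\int_\Omega\big(1+|u|^{2q-1+\delta}|\eta(u)|\big).$$
Since $2q-1+\delta<p$, inserting this in (6) yields
$$\int_\tau^T\Big(\frac{c_0}2\int_\Omega|u|^p|\eta(u)|+\int_\Gamma|u|^q|\eta(u)|\Big)\le\int_\Omega j(u(\tau))+CT,$$
with $C$ independent of $n$. Letting $n\to\infty$, we find that $u(\tau)\in L^m$ implies
$$u\in L^{m+p-1}(\Omega\times(\tau,T))\cap L^{m+q-1}(\Gamma\times(\tau,T)).$$

Now $u(\tau)\in L^p$ for almost every $\tau$. By iteration, $f(u)$ and $g(u)$ lie in every $L^m$, $m<\infty$, away from $t=0$. By (4) and the integral equation, $u$ is continuous on $\overline\Omega\times(0,T]$. It is therefore classical.

**Step 4: the solutions of [RV].** These are limits of classical solutions $v^K\in C([0,T];L^r)$ with datum $u_0$ and flux $g_K$. Here $g_K=g$ on intervals exhausting $\mathbb R$, $sg_K(s)\le sg(s)$, and $g_K'\ge-B_0$. Hence $|g_K(s)|\le C(1+|s|^q)$ uniformly in $K$, and Lemma 1 holds uniformly in $K$.

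Let $v$ be a regular solution of (P), and choose $R\ge1$ with $|v|\le R$. Once $g_K=g$ on $[-2R,2R]$, we have
$$|g_K(s)-g(s')|\le C(1+|s|+|s'|)^{q-1}|s-s'|\qquad(s\in\mathbb R,\ |s'|\le R),$$
with $C$ independent of $K$ and $R$. For $|s|>2R$ this follows from $|s-s'|\ge|s|/2$. Step 1, applied from time $\tau\to0$, then gives $\|v^K(t)-v(t)\|_r\le Ce^{Ct}\|u_0-v(0)\|_r$. Since $v(0)$ can be taken arbitrarily close to $u_0$, the whole family $v^K$ converges to $u$ in $C([0,T];L^r)$. ∎

## 4. The critical line

In §§4.1–4.4 we consider (M) with $p=2q-1$ and $a>q$. Note that $q\alpha=\alpha+\frac12$, and that $q>2$ is equivalent to $\alpha<\frac12$.

### 4.1. The profiles

We need the following comparison principle, valid for $\alpha<\frac12$.

**(∗)** *Let $U$ and $V\ge0$ solve $u_t-\Delta u+a|u|^{p-1}u=0$ in $\{x_N>0,\ t>0\}$, for some $a>0$. If $U\le V$ on $\{x_N=0\}$ and $U\le Ct^{-\alpha}e^{-cx_N^2/t}$, then $U\le V$.*

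Indeed, $(U-V)_+$ is a subsolution of the heat equation that vanishes on the boundary. Comparing it from time $\tau$ with the heat flow in $\mathbb R^N$ bounds it by $C\tau^{1/2-\alpha}(t-\tau)^{-1/2}$. Now let $\tau\to0$.

**Lemma 3.** *For $q>2$, problem* (3) *has a unique solution, and $\Phi_M'<0$. The function $Q(M)=M^{2q}/\Phi_M'(0)^2$ attains its maximum $a_*$, and $a_*>q$.*

*Proof.* The functions $0$ and $Me^{-y^2/4}$ are a sub- and a supersolution, which gives existence. Positivity follows from uniqueness for the initial value problem. Uniqueness follows from (∗) applied to $t^{-\alpha}\Phi(x_N/\sqrt t)$. By uniqueness and compactness, $\Phi_M'(0)$ is continuous in $M$.

The equation can be written $(\Phi'+\frac y2\Phi)'=(\frac12-\alpha)\Phi+\Phi^{2q-1}$. Hence
$$-\Phi'(y)=\tfrac y2\Phi(y)+\int_y^\infty\big[(\tfrac12-\alpha)\Phi+\Phi^{2q-1}\big]>0 .$$
For $M\le1$ the functions $\Phi_M/M$ are bounded in $C^1$. So $\int\Phi_M\ge cM$ and $|\Phi_M'(0)|\ge cM$. Thus $Q(M)\to0$ as $M\to0$.

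Multiplying (3) by $2\Phi'$ and by $y\Phi$, and integrating, gives
$$\Phi'(0)^2-\frac{M^{2q}}q=\int_0^\infty y\Phi'^2-\alpha M^2,$$
$$\int_0^\infty y\Phi'^2=\frac{M^2}2-\Big(\frac12-\alpha\Big)\int_0^\infty y\Phi^2-\int_0^\infty y\Phi^{2q}.$$
In particular $\Phi'(0)^2=M^{2q}/q+O(M^2)$, so $Q(M)\to q$ as $M\to\infty$.

As $M\to\infty$, the functions $\Phi_M(M^{1-q}y)/M$ converge locally uniformly to the bounded nonnegative solution of $\phi''=\phi^{2q-1}$, $\phi(0)=1$. This solution satisfies $\phi'=-\phi^q/\sqrt q$, so
$$\int_0^\infty y\phi^{2q}=\frac{\sqrt q}{q+1}\int_0^\infty\phi^{q+1}=\frac q{2(q+1)} .$$
By Fatou's lemma,
$$\limsup_{M\to\infty}\frac{\Phi_M'(0)^2-M^{2q}/q}{M^2}\le\frac12-\frac q{2(q+1)}-\alpha=\frac1{2(q+1)}-\frac1{2(q-1)}<0 .$$
So $Q(M)>q$ for large $M$, and the lemma follows. ∎

The function $\Phi=a^{-\alpha}\Phi_M$ solves the equation in (3) with right side $a\Phi^{2q-1}$. For this function,
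$$|\Phi'(0)|=\sqrt{a/Q(M)}\;\Phi(0)^q. \tag{7}$$

### 4.2. Proof of Theorem B(1)

We construct a subsolution $\underline u\ge0$ for small $t>0$, a closed set $\Sigma\subset\Gamma$ and a number $n>2\alpha$. With $\rho=\operatorname{dist}(\cdot,\Sigma)$, they will satisfy
$$|\{x\in\Omega:\rho\le R\}|\le CR^n,\qquad\underline u\le Ct^{-\alpha}e^{-c\rho^2/t},\qquad\max\underline u(t)\ge ct^{-\alpha}. \tag{8}$$

**The case $q>2$.** Take $\Sigma=\Gamma$ and $n=1$. Let $M$ maximize $Q$, and put $\Phi=a_*^{-\alpha}\Phi_M$. Choose $x_0\in\Gamma$ and $\varepsilon>0$ such that $d$ is smooth and $\Delta d\le0$ on the closure of $D=\Omega\cap B(x_0,\varepsilon)$. This is possible because $H_*>0$ if $N\ge2$, and $\Delta d=0$ near $\Gamma$ if $N=1$.

By (7), $\Phi'<0$ and $a\le a_*$, the function $V=t^{-\alpha}\Phi(d/\sqrt t)$ satisfies
$$V_t-\Delta V\le-aV^p\ \text{ in }D,\qquad\partial_\nu V=V^q\ \text{ on }\Gamma .$$
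To localize it, set
$$\Lambda=q\Phi(0)^{q-1}+2\varepsilon,\qquad\omega=\varepsilon^2-|x-x_0|^2+\Lambda d,\qquad E=Bt^{-\alpha}e^{-\omega/\sqrt t}.$$
Then $\partial_\nu E\ge qV^{q-1}E$ on $\Gamma\cap\partial D$. Moreover, for a suitable constant $R$ and $t\le1$,
$$\frac{t(E_t-\Delta E)}E=-\alpha+\frac\omega{2\sqrt t}-|\nabla\omega|^2+\sqrt t\,\Delta\omega\ge0\quad\text{where }\omega\ge R\sqrt t .$$
Take $B$ larger than both $e^R\Phi(0)$ and $\sup_ye^{\Lambda y}\Phi(y)$. Then $E>V$ where $\omega\le R\sqrt t$, and also where $|x-x_0|=\varepsilon$.

Let $\underline u=(V-E)_+$ in $D$, and $\underline u=0$ elsewhere. Where $\underline u>0$ we have $\underline u_t-\Delta\underline u\le-a\underline u^p$. At such points of $\Gamma$, convexity gives $\partial_\nu\underline u\le V^q-qV^{q-1}E\le\underline u^q$. So $\underline u$ is a subsolution. It satisfies (8), since $t^\alpha\underline u(x_0,t)\to\Phi(0)$.

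**The case $1+1/N<q\le2$.** Now $1\le2\alpha<N$. For small $\delta>0$ put $n=2\alpha+\delta$, so that $0<N-n<N-1$. Take the self-similar corner Cantor set of dimension $N-n$ in a cube of $\mathbb R^{N-1}$. Let $\Sigma$ be its image in $\Gamma$ under a fixed chart. The contraction ratio stays in a compact subset of $(0,\frac12]$. Hence $\Sigma$ is Ahlfors regular with constants independent of $\delta$, and the constants $C,c,C_1,c_1$ below are also independent of $\delta$.

Let $\chi_s=(1-\rho/\sqrt s)_+$. Counting balls centred on $\Sigma$ gives the first bound in (8). It also gives
$$\int_{\Gamma\cap B(x,2R)}\chi_s\,d\sigma\le CR^{N-n}s^{(n-1)/2}\qquad(R\ge\sqrt s),$$
and the reverse inequality, with a constant $c$, when in addition $x\in\Sigma$ and $R\le1$.

By (4), for $s\le t/2$ and $t\le1$,
$$S(t-s)(\chi_s\sigma)\le Ct^{-n/2}s^{(n-1)/2}e^{-c\rho^2/t},$$
$$S(t-s)(\chi_s\sigma)\ge ct^{-n/2}s^{(n-1)/2}\quad\text{where }\rho\le\sqrt t .$$
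For $t/2<s<t$ we have $S(t-s)(\chi_s\sigma)\le C(t-s)^{-1/2}e^{-c\rho^2/t}$. Define
$$W(t)=\delta\,t^{-\delta/2}\int_0^ts^{\delta-(n+1)/2}\,S(t-s)(\chi_s\sigma)\,ds .$$
Since $\delta\int_0^{t/2}s^{\delta-1}ds=(t/2)^\delta$, we obtain
$$W\le C_1t^{-\alpha}e^{-c\rho^2/t},\qquad W\ge c_1t^{-\alpha}\ \text{ where }\rho\le\sqrt t .$$
Furthermore, $W_t-\Delta W=-\frac\delta{2t}W$ and $\partial_\nu W=\delta t^{-q\alpha}\chi_t$.

Put $\underline u=\Lambda W$, where $\Lambda^{q-1}=\delta c_1^{-q}$. Then $\partial_\nu\underline u=(c_1\Lambda t^{-\alpha})^q\chi_t\le\underline u^q$, and
$$\underline u_t-\Delta\underline u+a\underline u^{2q-1}\le\frac{\underline u}t\Big(-\frac\delta2+aC_1^{2q-2}c_1^{-2q}\delta^2\Big).$$
For any $a$, the right side is nonpositive once $\delta$ is small. So $\underline u$ is a subsolution satisfying (8).

**The second solution.** Let $v\ge0$ be the regular solution with datum $u_0$. Let $u^\tau$ be the solution for $t\ge\tau$ with $u^\tau(\tau)=\max\{v(\tau),\underline u(\tau)\}$. By Lemma 1 and comparison,
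$$\max\{v,\underline u\}\le u^\tau\le\bar u\le At^{-\alpha}\quad\text{on }[\tau,t_1],$$
with $t_1$ independent of $\tau$. As $\tau\downarrow0$, $u^\tau$ increases to a classical solution $u\ge\underline u$. This solution is global by Lemma 1, and it is not regular by (8).

Let $1<r<r_1:=n/(2\alpha)$. Apply Lemma 2(b) to $z=u^\tau-v$, with $m=r$, $\varphi=e^{\rho/\sqrt t}$ and $\gamma,\lambda\le Ct^{-1/2}$. For some constant $K$,
$$Y'\le\frac1t\int_\Omega\Big(K-\frac\rho{2\sqrt t}\Big)z^r\varphi\le Ct^{-1-r\alpha}\,|\{\rho\le2K\sqrt t\}|\le Ct^{-1+n/2-r\alpha}.$$
Since $0\le z(\tau)\le\underline u(\tau)$, (8) gives $Y(\tau)\le C\tau^{n/2-r\alpha}$. Hence
$$\|u(t)-v(t)\|_r^r\le Ct^{n/2-r\alpha}\to0\quad\text{as }t\to0. \qquad∎$$

### 4.3. Proof of Theorem B(2)

Here $q>2$. Let $v$ be the regular solution and $z=u-v$. Then $|z|$ is a subsolution of the heat equation, and $|z|\le2At^{-\alpha}$ for $t\le t_0$. The function $t^{1/2-\alpha}S(t)\sigma$ is a supersolution of the heat equation, and by (4) it is at least $ct^{-\alpha}$ on $\Gamma$. The maximum principle for the Dirichlet problem gives
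$$|z(t)|\le S(t-\tau)|z(\tau)|+Ct^{1/2-\alpha}S(t)\sigma. \tag{9}$$
Letting $\tau\to0$, we obtain
$$|z|\le Ct^{-\alpha}e^{-cd^2/t}. \tag{10}$$

We claim that $\mu:=\limsup_{t\to0}t^\alpha\max_\Gamma|u(t)|$ is zero. Suppose not. After changing signs if necessary, choose $x_j\in\Gamma$ and $t_j\to0$ with $t_j^\alpha u(x_j,t_j)\to\mu>0$.

After rotations, a subsequence of $t_j^\alpha u(x_j+\sqrt{t_j}\,x,\,t_jt)$ converges to a classical solution $U$ of (P) in the half-space $\{x_N>0\}$. It satisfies $U(0,1)=\mu$, and $U\le\mu t^{-\alpha}$ on the boundary. By (10), $|U|\le Ct^{-\alpha}e^{-cx_N^2/t}$.

Let $M=a^\alpha\mu$ and $\Phi=a^{-\alpha}\Phi_M$. By (∗), $U\le t^{-\alpha}\Phi(x_N/\sqrt t)$, with equality at $(0,1)$. Comparing normal derivatives there gives $|\Phi'(0)|\le\mu^q=\Phi(0)^q$. By (7), $a\le Q(M)\le a_*$, a contradiction. This proves the claim.

Thus, for any $\varepsilon>0$, Lemma 2 applies to $z$ with $\gamma=\varepsilon t^{-1/2}$ on some interval $(0,t_\varepsilon]$. Fix $1<m<q-1$, so that $m\alpha<\frac12$. Lemma 2(b) with $\varphi=1$, together with (10), gives
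$$\|z(t)\|_m^m\le C\,(t/\tau)^{m^3\varepsilon^2/(4(m-1))}\,\tau^{1/2-m\alpha},\qquad 0<\tau<t\le t_\varepsilon.$$
For small $\varepsilon$ the right side tends to $0$ as $\tau\to0$. Hence $z=0$ for small times, and so for all times. ∎

### 4.4. Proof of Theorem B(3)

**A pointwise bound.** Put $l=\min(r,q+1)$. Then
$$(l+q-1)^2<4a(l-1). \tag{11}$$
For $l=q+1$ this is the condition $a>q$. For $l=r<q+1$, note that $r>r_*$ implies $r-1>q^3/a$. So $4a(r-1)>4q^2>(r+q-1)^2$.

Let $u$ be a regular solution. Fix $T\le t_0$ and $x_0\in\overline\Omega$, and put $\omega=e^{-|x-x_0|/\sqrt T}$. Test the equation with $|u|^{l-2}u\,\omega^l$, and apply (5) to $|u|^{l+q-1}\omega^l$. With $X=|u|^{l/2-1}|\nabla u|$ and $Z=|u|^{l/2+q-1}$, this gives
$$\frac1l\frac d{dt}\int|u|^l\omega^l+\int\big[(l-1)X^2-(l+q-1)XZ+aZ^2\big]\omega^l\le\frac C{\sqrt T}\int|u|^{l/2}(X+Z)\,\omega^l .$$
By (11) the quadratic form is positive definite. Young's and Gronwall's inequalities give $\|\omega u(t)\|_l\le C\|\omega u_0\|_l$ for $t\le T$.

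Next apply Lemma 2(a) to $u$ on $[(1-\varepsilon)t,t]$, where $\varepsilon\le\frac12$ and $\gamma\le Ct^{-1/2}$. We have $\omega(x)\le\omega(y)e^{|x-y|/\sqrt T}$, and the Gaussian in (4) absorbs the exponential factor. Therefore
$$\|\omega u(t)\|_\infty\le C(\varepsilon t)^{-N/(2l)}\|\omega u_0\|_l+C\sqrt\varepsilon\sup_{(1-\varepsilon)t\le s\le t}\|\omega u(s)\|_\infty .$$
Multiply by $t^{N/(2l)}$, take the supremum over $t\le T$, and fix $\varepsilon$ small. This gives $|u(x_0,T)|\le CT^{-N/(2l)}\|\omega u_0\|_l$. By Jensen's inequality,
$$|u(x,t)|^r\le Ct^{-N/2}\int_\Omega e^{-|x-y|/\sqrt t}\,|u_0(y)|^r\,dy,\qquad t\le t_0. \tag{12}$$

By a time shift, (12) holds for every classical solution in $C([0,t_0];L^r)$. It implies $\int_\Gamma|u(t)|^r\le Ct^{-1/2}\|u_0\|_r^r$. It also shows that the functions $|u(t)|^r$, $t\le t_0$, are uniformly integrable when $u_0$ ranges over a compact subset of $L^r$.

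**Stability.** Let $u,v$ be two such solutions, with data in a bounded subset of $L^r$. Let $m$ be the minimizer in the definition of $r_*$, and put $z=u-v$ and $Y=\|z\|_m^m$. Lemma 2(b) with $\gamma=qA^{q-1}t^{-1/2}$ gives, for $\tau\le t\le t_0$,
$$Y(t)\le C(t/\tau)^{K_0}Y(\tau),\qquad K_0=\frac{\alpha q^3m^3}{2(a-q)(m-1)}<\alpha(r-m). \tag{13}$$

Choose $\theta<\frac12$ with $K_1:=2\theta\alpha(r-m)>K_0$, and let $w=\max(|u|,|v|)$. Apply Lemma 2(b) again, now with
$$\gamma=qt^{-\theta},\qquad k=qw^{q-1}|z|\,\mathbf 1_{\{w>t^{-2\theta\alpha}\}} .$$
We have $k|z|^{m-1}\le Ct^{K_1-1/2}w^r$. Hence $Y'\le Ct^{-2\theta}Y+Ct^{K_1-1}$, and so
$$Y(t)\le C\big(Y(0)+t^{K_1}\big). \tag{14}$$

If $Y(0)=0$, then (13) and (14) give $Y(t)\le C\tau^{K_1-K_0}$ for every $\tau<t$. This proves uniqueness. If $Y(0)$ is small and positive, the choice $\tau=Y(0)^{1/K_1}$ gives
$$\sup_{t\le t_0}Y(t)\le CY(0)^{1-K_0/K_1}.$$
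Together with uniform integrability, this shows that data converging in $L^r$ yield a Cauchy sequence in $C([0,t_0];L^r)$. Existence follows by approximating with continuous data and using Lemma 1. Continuous dependence follows in the same way. Iteration extends both to all times. ∎

### 4.5. Proof of Corollary C

For $p>2q-1$, use Theorem A.

Let $p=2q-1$ and $a>a_*$, and take regular solutions whose data tend to $0$ in $L^1$. By Lemma 1, every subsequence has a further subsequence converging for $t>0$ to a classical solution $u$. Estimate (9), with $v=0$ and $\tau=0$, gives $\|u(t)\|_1\le Ct^{1/2-\alpha}$. So $u=0$ by Theorem B(2).

Let $p=2q-1$ and $q<a\le a_*$. If $u$ is the nonzero solution with zero datum, the data $u(\tau)$, $\tau\to0$, violate continuity.

In all remaining cases, $as^p\le qs^{2q-1}+C_0s$ for $s\ge0$ and some $C_0>0$. Fix $a_1\in(q,a_*)$, and let $u$ be the nonzero solution with zero datum for the absorption $a_1s^{2q-1}$. Put $v=\mu(t)u$, where $\mu(t)=(a_1/q)^\alpha e^{-C_0t}$. As long as $\mu\ge1$,
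$$v_t-\Delta v\le-C_0v-qv^{2q-1}\le-av^p,\qquad\partial_\nu v\le v^q .$$
The data $v(\tau)$ tend to $0$ in $L^1$. Their solutions, while they exist, stay above $v(t+\tau)$ for small $t$. So continuity fails. ∎

## 5. Proof of Theorem D and Corollary E

Put $\psi=\sqrt{2F}$ and $\Psi=\int_{s_0}^s\psi$. Since $\psi$ increases, $s/\psi(s)\le2\int_{s/2}^s1/\psi\to0$. For large $s$ we also have $F\le2sf$ and $\Psi\le2s\psi$. Hence
$$\psi/f\to0,\qquad s/f\to0,\qquad\Psi/F\to0\qquad\text{as }s\to\infty. \tag{15}$$

### Supersolutions

Choose $\mu=H_*+3\varepsilon$ with $\varepsilon>0$. Require $\mu<\limsup\kappa$ for part 1, and $\mu<\liminf\kappa$ for part 2. Let $\tilde f=f-\mu\psi$. By (15), for large $R$ we have $f/2\le\tilde f\le f$ on $[R,\infty)$. Define
$$P_R(s)=\Big(2\int_R^s\tilde f\Big)^{1/2}\le\psi(s),\qquad\ell_R=\int_R^\infty\frac{ds}{P_R(s)} .$$
We have $P_R^2\ge F(s)-F(R)\ge f(R)(s-R)$. For $s\ge2R$ this is at least $F(R)/2$, so that $P_R^2\ge\psi^2/6$ there. Hence
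$$\ell_R\le2\sqrt{R/f(R)}+\sqrt6\int_{2R}^\infty\frac1\psi\to0\quad\text{as }R\to\infty.$$
From now on $R$ is so large that $d$ is smooth and $-\Delta d\le H_*+\varepsilon$ on $\{d\le\ell_R\}$.

Define $U_R(w)$ by $\int_{U_R(w)}^\infty ds/P_R=w$ for $0<w\le\ell_R$, and set $U_R(w)=R$ for $w>\ell_R$. This function is $C^{1,1}_{\rm loc}$ in $w$. On $(0,\ell_R)$ it satisfies $U_R'=-P_R(U_R)$ and $U_R''=\tilde f(U_R)$. For $s>R$ we have $\tilde f(R)\le2\tilde f(s)=2P_RP_R'(s)$. Therefore, on $(0,\ell_R)$,
$$0\le\partial_RU_R=P_R(U_R)\int_{U_R}^\infty\frac{\tilde f(R)}{P_R^3}\,ds\le2 .$$

Consider
$$\bar u=U_{R(t)}\big(d+h(t)\big),\qquad h>0,\quad0\le h'\le\varepsilon,\quad-\tfrac\varepsilon2\psi(R)\le R'\le0 .$$
Where $d+h<\ell_R$, we have $\bar u_t\ge-2\varepsilon\psi(\bar u)$ and
$$-\Delta\bar u+f(\bar u)=\mu\psi(\bar u)+P_R(\bar u)\Delta d\ge2\varepsilon\psi(\bar u).$$
Elsewhere $\bar u=R$ and $R'+f(R)\ge0$. So $\bar u$ is a supersolution in $\Omega$.

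On $\Gamma$ we have $\partial_\nu\bar u=P_R(s)$, where $s=U_R(h)$. The boundary inequality $P_R(s)\ge g(s)$ is equivalent to
$$(\kappa(s)-\mu)\Psi(s)\ge F(R)-\mu\Psi(R). \tag{16}$$

*Part 1.* Fix a large $R\ge\max u_0$. Since $\limsup\kappa>\mu$, (16) holds for some $s>R$. The corresponding constant $h$ gives a stationary supersolution above $u_0$.

*Part 2.* Now (16) holds for all small $h$, locally uniformly in $R$. Given $\tau$, fix a large $R_1$ with $\frac2\varepsilon\int_{R_1}^\infty1/\psi<\tau/2$. Then fix $h_1<\varepsilon\tau/2$ such that (16) holds for $R=R_1$ and $0<h\le h_1$.

Given $u_0$, take $R_2\ge\max(R_1,\max u_0)$. Take $h_2\in(0,h_1]$ such that (16) holds for $h=h_2$ and all $R\in[R_1,R_2]$. First keep $h=h_2$ and decrease $R$ from $R_2$ to $R_1$, with $R'=-\varepsilon\psi(R)/2$. Then increase $h$ to $h_1$ with speed $\varepsilon$, and afterwards keep both constant. The two stages take less than time $\tau$ in total. Hence $u\le U_{R_1}(h_1)$ for $t\ge\tau$.

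### Blow-up

For part 3, choose $\mu=H_*-3\varepsilon>\limsup\kappa$ with $\varepsilon>0$, and put $P=(2F-2\mu\Psi)^{1/2}$. By (15), $P/\psi\to1$. So on some half-line $[R,\infty)$,
$$0<P\le g,\qquad PP'=f-\mu\psi>0,\qquad\mu\psi\le(\mu+\varepsilon)P .$$
Define $U$ by $\int_{U(w)}^\infty ds/P=w$, for $0<w\le\ell:=\int_R^\infty ds/P$.

Let $H(x_0)=H_*$, and let $\Pi$ be the nearest-point projection onto $\Gamma$. Near $\Gamma$ put
$$\xi=d+\delta|\Pi(x)-x_0|^2.$$
The second term is constant along normal lines, so $|\nabla\xi|\ge1$ and $\partial_\nu\xi=-1$. Choose $\delta>0$ small, and then $\varrho<\ell/2$ small, so that $\Delta\xi\le-H_*+\varepsilon$ in $D=\{\xi<\varrho\}$.

Let $y'=-f(y)$ with $y(0)=U(\varrho)+1$. Choose $0<\tau<\varrho/\varepsilon$ such that $y\ge U(\varrho)$ on $[0,\tau]$. On $D\times[0,\tau)$ set
$$\underline u=U\big(\xi+\varepsilon(\tau-t)\big).$$
Then $\partial_\nu\underline u=P(\underline u)\le g(\underline u)$ on $\Gamma$, and
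$$\begin{aligned}\underline u_t-\Delta\underline u+f(\underline u)&=(\varepsilon+\Delta\xi)P-(f-\mu\psi)|\nabla\xi|^2+f\\&\le(3\varepsilon-H_*+\mu)P=0 .\end{aligned}$$

Suppose $u_0\ge\max\{y(0),U(\varepsilon\tau)\}$. Since $g(y)>0$, the function $y$ is a subsolution. So $u\ge y\ge\underline u$ on $\partial D\cap\Omega$, for $t<\tau$ and as long as $u$ exists. Comparison in $D$ gives $u\ge\underline u$. Since $\underline u(x_0,t)\to\infty$ as $t\to\tau$, the solution blows up no later than time $\tau$. ∎

### Proof of Corollary E

Here $\kappa\to\lambda$, so Theorem D(3) gives blow-up when $\lambda<H_*$.

Let $\lambda\ge H_*$ and put $m=q/(q-1)>1$. For $\bar u=((q-1)w)^{-1/(q-1)}$,
$$\bar u_t-\Delta\bar u+f(\bar u)=\bar u^q\Big[-w_t+\Delta w+\lambda+\frac{m(1-|\nabla w|^2)}w\Big],\qquad\partial_\nu\bar u=-\bar u^q\,\partial_\nu w .$$
Take $w=h(t)+\ell\zeta$, with $\zeta=\sin\min(d/\ell,\pi/2)$ and $h=h_0e^{-mt/\ell^2}$. For small $\ell$ we have $\partial_\nu w=-1$ and
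$$\Delta w\ge-\frac\zeta\ell-H_*-C\ell\zeta,\qquad\frac{1-|\nabla w|^2}w=\frac{\zeta^2}{h+\ell\zeta}\ge\frac\zeta\ell-\frac h{\ell^2}.$$
So the bracket is at least $\zeta\big((m-1)/\ell-C\ell\big)\ge0$. Thus $\bar u$ is a global supersolution. It exceeds $|u_0|$ at $t=0$ when $\ell$ and $h_0$ are small. Since $f$ and $g$ are odd, $|u|\le\bar u$ for all times. ∎

## References

[ACR] J. M. Arrieta, A. N. Carvalho, A. Rodríguez-Bernal, Parabolic problems with nonlinear boundary conditions and critical nonlinearities, *J. Differential Equations* 156 (1999).

[AMTR] F. Andreu, J. M. Mazón, J. Toledo, J. D. Rossi, Porous medium equation with absorption and a nonlinear boundary condition, *Nonlinear Anal.* 49 (2002).

[AR] J. M. Arrieta, A. Rodríguez-Bernal, Non well posedness of parabolic equations with supercritical nonlinearities, *Commun. Contemp. Math.* 6 (2004).

[BC] H. Brezis, T. Cazenave, A nonlinear heat equation with singular initial data, *J. Anal. Math.* 68 (1996).

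[BF] H. Brezis, A. Friedman, Nonlinear parabolic equations involving measures as initial conditions, *J. Math. Pures Appl.* 62 (1983).

[BG] L. Boccardo, T. Gallouët, Non-linear elliptic and parabolic equations involving measure data, *J. Funct. Anal.* 87 (1989).

[BM] C. Bandle, M. Marcus, On second-order effects in the boundary behaviour of large solutions of semilinear elliptic problems, *Differential Integral Equations* 11 (1998).

[CFQ] M. Chipot, M. Fila, P. Quittner, Stationary solutions, blow up and convergence to stationary solutions for semilinear parabolic equations with nonlinear boundary conditions, *Acta Math. Univ. Comenianae* 60 (1991), 35–103.

[HO] J. Harada, M. Ôtani, Blow-up for some parabolic equations with nonlinear boundary conditions, *RIMS Kôkyûroku* 1693 (2010).

[HW] A. Haraux, F. B. Weissler, Non-uniqueness for a semilinear initial value problem, *Indiana Univ. Math. J.* 31 (1982).

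[LSU] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[R] A. Rodríguez-Bernal, Attractors for parabolic equations with nonlinear boundary conditions, critical exponents, and singular initial data, *J. Differential Equations* 181 (2002).

[RT] A. Rodríguez-Bernal, A. Tajdine, Nonlinear balance for reaction-diffusion equations under nonlinear boundary conditions: dissipativity and blow-up, *J. Differential Equations* 169 (2001).

[RV] A. Rodríguez-Bernal, A. Vidal-López, Nonlinear balance and asymptotic behavior of supercritical reaction-diffusion equations with nonlinear boundary conditions, arXiv:1205.4523. See also *Dyn. Partial Differ. Equ.* 13 (2016), 273–295.
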